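\documentclass[11pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\TT{\mathbb T}\def\RR{\mathbb R}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\NN{\mathcal N}\def\FF{\mathcal F}\def\JJ{\mathcal J}\def\CC{\mathcal C}
\def\div{\operatorname{div}}\def\curl{\operatorname{curl}}\def\Op{\operatorname{Op}}
\def\lec{\lesssim}

\title[The BKM criterion for the Euler-plate system]{The Beale-Kato-Majda criterion for the undamped Euler-plate system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Beale-Kato-Majda criterion for a three-dimensional inviscid fluid whose free boundary is an undamped Euler-Bernoulli plate. A smooth solution of any size exists as long as the vorticity belongs to $L^1_tL^\infty_x$ and the plate does not reach the bottom. Nothing is assumed about the slope, the curvature, or the velocity of the plate.
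\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We study the breakdown of smooth solutions of the three-dimensional Euler-plate system. The velocity and the pressure obey
\begin{equation}\label{euler}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \div u=0
\end{equation}
in a horizontally periodic channel with a rigid bottom. The top of the channel is a plate, whose vertical displacement solves
\begin{equation}\label{plate}
w_{tt}+\Delta^2w=p,
\end{equation}
with $p$ taken on the interface. The plate has neither damping nor rotational inertia.

The viscous version of this model has a large literature; for instance, global strong solutions for a damped beam in two dimensions were obtained in~\cite{GH}. The inviscid system was introduced by Kukavica and Tuffaha~\cite{KT}, who proved local existence for velocities in $H^3$. Ayd{\i}n, Kukavica, and Tuffaha~\cite{AyKT} lowered the regularity to $H^{2.5+}$, and a nonlinear plate was treated in~\cite{BKMT}. The large-data results for long times that we know of concern two-dimensional irrotational flows. For these, Alazard, Kukavica, and Tuffaha~\cite{AKT} constructed global weak solutions with the help of a Rellich inequality. Alazard, Shao, and Yang~\cite{ASY} then proved global well-posedness on the line by recognizing the system as a Schr\"odinger equation.

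In the absence of a free boundary, a smooth Euler flow can break down at a time $T$ only if $\int_0^T\|\curl u\|_{L^\infty}\,dt=\infty$; see~\cite{BKM,F}. This criterion has been extended to domains with a prescribed regular motion, a setting motivated by the Euler-plate system; see~\cite{I} and the joint work with Kukavica and Tuffaha described there. For a boundary that is itself unknown, the criteria in~\cite{WZZZ,Gi,LZ,IPTT,HLY} also assume control of the surface, through its curvature or a H\"older norm, and of the velocity on it.

We show that for \eqref{euler}--\eqref{plate} no such assumption is needed. Theorem~\ref{T1} states that a smooth solution breaks down only if the vorticity leaves $L^1_tL^\infty_x$ or the plate hits the bottom. Thus the plate cannot develop a corner, a vertical tangent, or unbounded curvature on its own. Since the vorticity may vanish, the theorem contains large-data global regularity for three-dimensional potential flows, up to contact.

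There are three difficulties. First, the energy bounds $w$ in $H^2(\TT^2)$, which just fails to control the slope. A bound for the vorticity that is merely integrable in time leaves little room for elliptic constants that depend on the slope. We prove that the Helmholtz projection is bounded on $L^r$ in terms of $\|w\|_{H^2}$ alone. The reason is that an $H^2$ graph is almost flat at all but boundedly many scales; the good geometry of such graphs goes back to~\cite{To}. The argument uses the real variable method of~\cite{CP,Sh} and a compactness step in the spirit of~\cite{BW}.

Second, as in~\cite{ASY}, the function $w_t+i\Delta w$ solves a Schr\"odinger equation. In three dimensions, however, the fluid contributes a first order term with variable coefficients. At frequency $N$ we therefore use Strichartz estimates only on time intervals of length $1/N$, as in~\cite{BGT}. After differentiating the system in time, we obtain an energy identity in which the cubic terms containing $u$ cancel. The quartic terms are then controlled by these estimates.

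Third, the remaining cubic term has three-wave resonances, and no power of $N$ may be lost in estimating it. We combine a normal form in the sense of~\cite{S}, short-time bilinear estimates as in~\cite{H}, and an angular decomposition of the kind used in~\cite{CDKS,BHHT,LO}. The new point is to allow a coefficient that depends on the rough function $\nabla w$. The total loss is less than one power of $\log N$, which suffices.

In Section~\ref{s2}, we fix the setting and state the results. The criterion is proven in Section~\ref{s3}. Section~\ref{s4} contains the local theory for a plate that is not flat initially, which is needed to continue solutions.

\section{The Euler-plate system and the main results}\label{s2}
\subsection{The setting}
Let $\TT^2=(\RR/2\pi\mathbb Z)^2$, fix a depth $d>0$, and set
\[
h=d+w,\qquad \Omega(t)=\{(x,z):x\in\TT^2,\ 0<z<h(x,t)\}.
\]
A bar denotes the trace on the plate, $\bar\varphi(x)=\varphi(x,h(x))$. We write $b=\nabla w$, $n=(-b,1)$, and $\partial_n\varphi=n\cdot\overline{\nabla\varphi}$. The horizontal part of a vector $X$ is $X'$, and $V=\bar u'$. A field $X$ \emph{has flux} $g$ if $X_3=0$ on $\{z=0\}$ and $\bar X\cdot n=g$. It is \emph{tangent} if it has flux~$0$. The system consists of \eqref{euler} and
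\begin{equation}\label{sys}
u\text{ has flux }w_t,\qquad w_{tt}+\Delta^2w=q:=\bar p,\qquad \int_{\TT^2}q=0 .
\end{equation}
Initial data $(u_0,w_0,w_1)$ are \emph{admissible} if they are smooth, $d+w_0>0$, $\int w_0=\int w_1=0$, and $u_0$ is divergence-free with flux $w_1$. For $d=1$ and $w_0=0$, this is the undamped problem of~\cite{KT,AyKT}, up to the choice of the period. We write $\|\cdot\|_r$ for the $L^r$ norm over $\Omega$ or $\TT^2$, and
\[
\omega=\curl u,\qquad W=1+\|\omega\|_\infty,\qquad f=w_{tt},\qquad D_t=\partial_t+u\cdot\nabla .
\]
The energy $E=\frac12(\|u\|_2^2+\|w_t\|_2^2+\|\Delta w\|_2^2)$ is conserved.

Let $\QQ$ be the orthogonal projection of $L^2(\Omega)$ onto gradients, and let $\PP=I-\QQ$. For $g$ of mean zero, let $\phi_g$ be the harmonic function whose gradient has flux $g$ and whose trace has mean zero. The operator $\NN g=\bar\phi_g$ is symmetric and nonnegative. If $X$ is divergence-free with flux $g$, then $\QQ X=\nabla\phi_g$. In particular,
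\[
u=\nabla\phi+v,\qquad \phi=\phi_{w_t},\qquad v=\PP u .
\]

Suppose that $h\ge h_0>0$. Put $y=h(x)-z$, and fix a cutoff $\chi(y)$ that equals $1$ near $0$ and vanishes for $y\ge h_0/2$. Define
\[
\mathcal Eg=\chi(y)e^{-y|D|}g,\qquad \beta=\mathcal Ew_t,\qquad \tilde u=u-\beta e_3,\qquad \theta=\phi_f .
\]
The field $\tilde u$ is tangent. For a function $\gamma$ that vanishes near the bottom, the field
\[
\FF_\gamma=\gamma\partial_zu+\gamma_zu-(u\cdot\nabla\gamma)e_3=\bigl(\partial_z(\gamma u'),-\div_x(\gamma u')\bigr)
\]
is divergence-free with flux $-\div(\bar\gamma V)$. Since $u_t$ has flux $f+\div(w_tV)$, we have $\QQ(u_t+\FF_\beta)=\nabla\theta$. Applying $\QQ$ to \eqref{euler} gives
\begin{equation}\label{pres}
p=\pi-\theta,\qquad \nabla\pi=\QQ\FF,\qquad \FF=\FF_\beta-u\cdot\nabla u,\qquad\int\bar\pi=0 .
\end{equation}
Thus the plate equation is equivalent to $(I+\NN)w_{tt}+\Delta^2w=\bar\pi$. Differentiating
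\[
\tfrac12\int g\NN g=\max_\varphi\Bigl(\int g\bar\varphi-\tfrac12\int_\Omega|\nabla\varphi|^2\Bigr)
\]
in time and using the divergence theorem, we also obtain, with $\Theta=\phi_g$,
\begin{equation}\label{Nt}
\int g\NN_tg=\int w_t\bigl(2g\overline{\Theta_z}-|\overline{\nabla\Theta}|^2\bigr)=\int_\Omega\bigl(2\Theta_z\nabla\Theta\cdot\nabla\beta-\beta_z|\nabla\Theta|^2\bigr).
\end{equation}

\subsection{The main result}
\begin{Theorem}[Breakdown criterion]\label{T1}
For all admissible data, the system \eqref{euler}, \eqref{sys} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
\[
\int_0^{T^*}\|\omega(t)\|_{L^\infty(\Omega(t))}\,dt=\infty\qquad\text{or}\qquad \inf_{\TT^2\times[0,T^*)}h=0 .
\]
The second alternative is impossible if $E\le3d^2$.
\end{Theorem}

We do not address whether either alternative occurs.

\begin{Corollary}\label{C1}
Suppose that $\curl u_0=0$ or that the data do not depend on $x_2$. Then the solution is global unless the plate touches the bottom. It is global if $E\le 3d^2$.
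\end{Corollary}

The proof has two parts. The first is a local theory, whose continuation criterion still involves the plate.

\begin{Theorem}[Local existence and continuation]\label{T2}
Admissible data generate a unique maximal smooth solution. If $T^*<\infty$, $\inf h>0$, and $\int_0^{T^*}W\,dt<\infty$, then
\begin{equation}\label{low}
\|w\|_{H^4}+\|w_t\|_{H^2}+\|w_{tt}\|_2+\|u\|_{W^{1,6}}
\end{equation}
is unbounded on $[0,T^*)$.
\end{Theorem}

The second and main part is a lower bound for the time that
\[
Q(t)=\|w_{tt}\|_2^2+\|\Delta w_t\|_2^2+\|\Delta^2w\|_2^2
\]
needs in order to grow by a fixed factor.

\begin{Proposition}\label{P1}
Consider a smooth solution on $[0,T)$, where $T<\infty$, such that $h\ge h_0>0$ and $\int_0^TW\,dt<\infty$. The following holds for all sufficiently large $N$. If $t_1\in[T/2,T)$, $Q\le N^4$ on $[0,t_1]$, and $Q(t_1)=N^4$, then
\[
Q(t_1-1/\log N)\ge (N/2)^4 .
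\]
\end{Proposition}

\section{Proof of Theorem~\ref{T1}: The breakdown criterion}\label{s3}
We first derive the main results from Theorem~\ref{T2} and Proposition~\ref{P1}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $T^*<\infty$ and that both alternatives fail. If $Q$ is unbounded, let $t(N)$ be the first time when $Q=N^4$. Then $t(N)\to T^*$, and Proposition~\ref{P1} gives $t(2^j)-t(2^{j-1})\ge1/(j\log2)$ for large $j$. This contradicts $T^*<\infty$. Hence $Q$ is bounded, and so is $\|u\|_{W^{1,6}}$ by Lemma~\ref{Lvor} below. This contradicts Theorem~\ref{T2}. Finally,
\[
\|w\|_\infty^2\le(2\pi)^{-2}\sum_{\xi\ne0}|\xi|^{-4}\,\|\Delta w\|_2^2\le0.31E,
\]
so $h$ is bounded below when $E\le3d^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
In the first case $\omega\equiv0$. In the second, $(u_1,0,u_3)$ is a solution with the same $p$ and $w$, and its vorticity is transported. If $T^*<\infty$ and there is no contact, it extends smoothly beyond $T^*$. Since $D_tu_2=0$, the full vorticity is then bounded on $[0,T^*)$, which contradicts Theorem~\ref{T1}.
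\end{proof}

For the rest of this section, we work under the hypotheses of Proposition~\ref{P1}, on an interval $[0,t_1]$ where $Q\le N^4$. Constants $C$ may depend on the data, $d$, $h_0$, $T$, and $\int_0^TW$, but not on $N$ or $t_1$. The symbol $o(1)$ refers to $N\to\infty$.

For $K=1,2,4,\dots$, let $g_{\le K}$ and $g_K$ be the smooth Littlewood-Paley projections of $g$, with spectra in $\{|\xi|\le2K\}$ and $\{K/2\le|\xi|\le2K\}$. Set
\[
U^\pm=w_t\pm i\Delta w,\quad U=U^+,\quad a_K=\min\{1,(N/K)^2\},\quad \ell=\log N,\quad L=2+\|b\|_\infty .
\]
Then $\partial_tU^\pm=\pm i\Delta U^\pm+q$. The bounds on $E$ and $Q$ and Bernstein's inequality yield
\begin{equation}\label{basic}
\|U\|_2\le C,\qquad\|U_K\|_2\le Ca_K,\qquad L\le C\ell^{1/2},\qquad\|\nabla^2w\|_\infty\le CN .
\end{equation}
We write $A\lec_LB$ for $A\le CL^CB$. Directly from the definition of $\mathcal E$,
\begin{equation}\label{ext}
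\|\nabla^j\mathcal Eg_K\|_r\lec_LK^{j-1/r}\|g_K\|_r\quad(j=0,1),\qquad\|\nabla^2\mathcal Eg_K\|_r\lec_L(K+N)K^{1-1/r}\|g_K\|_r .
\end{equation}

\subsection{Elliptic estimates}
The constant in the first lemma does not depend on $L$.

\begin{Lemma}\label{Lhel}
For $1<r<\infty$, we have $\|\PP X\|_r+\|\QQ X\|_r\le C\|X\|_r$, where $C$ depends only on $r$, $d$, $h_0$, and an upper bound for $\|\Delta w\|_2$.
\end{Lemma}

\begin{proof}
By duality, we may assume that $r>2$. After an even reflection, we replace $\Omega$ by $\{|z|<h\}$, lifted to $\RR^3$. The two boundary components are alike, and we discuss the upper one, $\Gamma$. We call $\varphi$ a local solution in a ball $B$ if $\int_\Omega\nabla\varphi\cdot\nabla\psi=0$ for all $\psi$ compactly supported in $B$.

Apply Taylor's formula to $w_K$ when $Ks\le1$, and Bernstein's inequality to all $w_K$. This shows that on every disk of radius $s\le1$, the function $w$ is within $s\,\varepsilon(s)$ of an affine function, where
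\[
\varepsilon(s)=C\sum_K\min\{Ks,(Ks)^{-1}\}\|\Delta w_K\|_2 .
\]
By Schur's test,
\begin{equation}\label{flat}
\sum_{j\ge0}\varepsilon(\vartheta^jR)^2\le C\|\Delta w\|_2^2,\qquad R\le1,\quad\vartheta\le1/2 .
\end{equation}

We claim that there is an absolute constant $C_1$ with the following property. For each $\vartheta\in(0,1/8)$ there is $\varepsilon_0\in(0,\vartheta)$ such that
\begin{equation}\label{decay}
\int_{B_{\vartheta s}(Z)\cap\Omega}|\nabla\varphi|^2\le C_1\vartheta^3\int_{B_s(Z)\cap\Omega}|\nabla\varphi|^2
\end{equation}
whenever $Z\in\Gamma$, $s\le\min\{1,h_0\}$, $\varepsilon(s)\le\varepsilon_0$, and $\varphi$ is a local solution in $B_s(Z)$.

To see this, write $\varepsilon=\varepsilon(s)$, rescale to $Z=0$ and $s=1$, and normalize the right integral to~$1$. Let $l$ be the approximating affine function. The convex set $\Pi=B_1\cap\{z<l(x)-\varepsilon\}$ lies in $\Omega$. We normalize $\varphi$ to have mean zero on $\Pi$, so that $\|\varphi\|_{L^6(\Pi)}\le C$. The remainder $\Sigma=(B_1\cap\Omega)\setminus\Pi$ has measure at most $C\varepsilon$. Each point of $\Sigma\cap B_{1/2}$ is joined to $\Pi$ by a vertical segment in $\Omega$ of length $2\varepsilon$. Hence $\int_{\Sigma\cap B_{1/2}}\varphi^2\le C\varepsilon^{2/3}$, whatever the slope of $l$.

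Now take a sequence with $\varepsilon\to0$. After rotations, a subsequence of the functions $\varphi$ converges weakly in $H^1$ and strongly in $L^2$ to a local solution $\varphi_\infty$ in a half ball. By reflection, $|\nabla\varphi_\infty|\le C$ in $B_{1/2}$. Caccioppoli's inequality in $\Omega$ gives
\[
\limsup\int_{B_\vartheta\cap\Omega}|\nabla\varphi|^2\le C\vartheta^{-2}\limsup\int_{B_{2\vartheta}\cap\Omega}|\varphi-\varphi_\infty(0)|^2\le C\vartheta^3,
\]
and the claim follows by contradiction.

Fix $r_1>r$ and $0<\kappa<1/(2r_1)$. Choose $\vartheta$ so small that $C_1\le\vartheta^{-2\kappa}$. By \eqref{flat}, the condition $\varepsilon(\vartheta^jR)\le\varepsilon_0$ fails for at most $C$ values of $j$. Iterating \eqref{decay} over the other values, we see that the Dirichlet integral of a local solution decays like $(s/R)^{3-2\kappa}$ at boundary points. Let $B$ be a ball of small radius $R$, let $\varphi$ be a local solution in $4B$, and let $\delta$ be the distance to $\partial\Omega$. The interior gradient estimate then gives
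\[
|\nabla\varphi|^2\le C(1+R/\delta)^{2\kappa}R^{-3}\int_{4B\cap\Omega}|\nabla\varphi|^2\qquad\text{in }2B\cap\Omega .
\]
If $\varepsilon(s)\le\varepsilon_0$, then $\Gamma\cap B_s(Z)$ is covered by $C\vartheta^{-2}$ balls of radius $\vartheta s$ centered on $\Gamma$, with an absolute $C$. Otherwise $C\vartheta^{-3}$ balls suffice. With $\vartheta$ small enough, the same iteration shows that $|2B\cap\{\delta<s\}|\le C(s/R)^{1/2}R^3$. Denoting by $[F]_{m,B}$ the $L^m$ average of $F$ over $B$, and extending fields by zero outside $\Omega$, we conclude that
\begin{equation}\label{rh}
[\nabla\varphi]_{r_1,2B}\le C[\nabla\varphi]_{2,4B}.
\end{equation}

We finish with~\cite[Theorem~4.2.3]{Sh}. It states that $\|F\|_{L^r(B_0)}\le C(\|F\|_{L^2(4B_0)}+\|G\|_{L^r(4B_0)})$ for $2<r<r_1$, provided that for each small ball $B\subset2B_0$ one has $|F|\le|F_B|+|R_B|$ on $2B$, with
\[
[F_B]_{2,2B}\le C[G]_{2,4B},\qquad [R_B]_{r_1,2B}\le C([F]_{2,4B}+[G]_{2,4B}).
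\]
Take $G=X$, $F=\QQ X$, $F_B=\QQ(1_{4B}X)$ with $4B$ periodized, and $R_B=F-F_B$. The hypotheses follow from the $L^2$ bound for $\QQ$ and \eqref{rh}.
\end{proof}

\begin{Lemma}\label{Lell}
{\rm(i)} Every tangent field $X$ satisfies
\begin{align}
\|\nabla X\|_2&\le C(\|\div X\|_2+\|\curl X\|_2+\|X\|_6),\label{dc2}\\
\|\nabla X\|_6&\le C(\|\div X\|_6+\|\curl X\|_6+N\|X\|_6).\label{dc6}
\end{align}
{\rm(ii)} For $g$ of mean zero and $1<r<\infty$,
\begin{gather}
\|\nabla\phi_{g_K}\|_r\lec_LK^{-1/r}\|g_K\|_r,\qquad\|\nabla\phi_g\|_3\lec_L\|g\|_2,\label{neu}\\
\|\overline{\nabla\phi_g}\|_2+\|\NN g\|_{H^1}\lec_L\|g\|_2,\qquad\|\NN g\|_2\lec_L\|g\|_{H^{-1}} .\label{rel}
\end{gather}
{\rm(iii)} We have $\|v\|_6\le CL\|\omega\|_2+CL^2$ and $\|v\|_6\lec_LW^{4/9}$.
\end{Lemma}

\begin{proof}
(i) Integration by parts gives
\[
\|\nabla X\|_2^2=\|\div X\|_2^2+\|\curl X\|_2^2+\int\nabla^2w(\bar X',\bar X')\,dx .
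\]
The last term is at most $C\|\bar X\|_4^2$. Integration along vertical segments gives $\|\bar X\|_4^4\le C\|X\|_6^3\|X\|_{H^1}$, and \eqref{dc2} follows.

By \eqref{basic}, the graph of $h$ is touched at each point, from both sides, by paraboloids of opening $CN$, and hence by balls of radius $1/(CN)$. After dilation by $N$, it is thus locally a rotated $C^{1,1}$ graph, with bounds independent of $L$ and $N$. We obtain \eqref{dc6} by summing the standard local $W^{1,6}$ div-curl estimate for tangent fields (see~\cite{AS}) over a bounded-overlap cover by balls of radius comparable to $1/N$.

(ii) If $\nabla\varphi=\QQ X$, then $\int_\Omega\nabla\phi_g\cdot X=\int g\bar\varphi$. Lemma~\ref{Lhel} and the trace theorem in the coordinates $(x,y)$ therefore give $\|\nabla\phi_g\|_r\lec_L\|g\|_{B^{-1/r}_{r,r}}$, which implies \eqref{neu}. Next, integrate the divergence of $\min\{z/h_0,1\}(|\nabla\varphi|^2e_3-2\varphi_z\nabla\varphi)$ to get the Rellich inequality
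\begin{equation}\label{rellich}
\|\overline{\nabla\varphi}\|_2^2\le C\Bigl(\|\partial_n\varphi\|_2^2+\int_\Omega|\Delta\varphi||\nabla\varphi|+\|\nabla\varphi\|_2^2\Bigr).
\end{equation}
It gives the first estimate in \eqref{rel}, and the second follows by duality.

(iii) Extend a field $X$, viewed as a one-form, by pulling it back under the volume-preserving reflection $(x,z)\mapsto(x,2h-z)$, and then under $z\mapsto-z$. The tangential components are continuous, so the curl has no singular part. The first reflection increases the field and its curl by a factor of at most $CL$. Multiply by a cutoff in $z/h$ that equals $1$ for $|z|\le h$ and vanishes near $|z|=2h$. Let $\hat X$ be the divergence-free part of the result on a large three-dimensional torus. Then $X-\hat X$ is a gradient in $\Omega$, $\|\hat X\|_2\le CL\|X\|_2$, and
\begin{equation}\label{hat}
\|\hat X\|_{W^{1,r}}\le CL\|\curl X\|_r+CL^2\|X\|_r,\qquad2\le r<\infty .
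\end{equation}
Since $v=\PP\hat v$, Lemma~\ref{Lhel} gives $\|v\|_r\le C\|\hat v\|_r$. The first bound follows from \eqref{hat} with $r=2$. Using next $r=6$ and $r=12$, we get $\|v\|_{12}\lec_LW$ and $\|\hat v\|_{W^{1,12}}\lec_LW$. The second bound follows from $\|\hat v\|_6\le C\|\hat v\|_2^{5/9}\|\hat v\|_{W^{1,12}}^{4/9}$.
\end{proof}

\subsection{The vorticity estimate}
Define
\[
m_0=|u|+|\beta|,\qquad m_1=|\nabla u|+|\nabla\beta|,\qquad\rho=N^{-1/2}\|\omega\|_2+N^{-3/2}\|\omega\|_6,\qquad M=L+\rho .
\]
From now on, $A\lec B$ means $A\le CM^CB$.

\begin{Lemma}\label{Lvor}
On $[0,t_1]$, we have $M\le N^{o(1)}$, $|\rho'|\le N^{o(1)}W$, and
\begin{equation}\label{m}
\|m_0\|_6+\|m_1\|_2\lec N^{1/2},\qquad\|m_1\|_6\lec N^{3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{basic}, \eqref{ext}, \eqref{neu}, and Bernstein's inequality,
\[
\|\nabla\phi\|_6+\|\beta\|_6+\|\nabla\beta\|_2\lec_LN^{1/2},\qquad\|\nabla\beta\|_6\lec_LN^{3/2}.
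\]
Applying \eqref{dc2} and \eqref{dc6} to $\tilde u$ and using Lemma~\ref{Lell}(iii), we find
\begin{gather}
\|m_0\|_6+\|m_1\|_2\le CL\|\omega\|_2+CL^CN^{1/2},\notag\\
\|m_1\|_6\le C(\|\omega\|_6+\|\nabla\beta\|_6+N\|m_0\|_6).\label{m1}
\end{gather}
This proves \eqref{m}. The equation $D_t\omega=\omega\cdot\nabla u$ gives $|\frac d{dt}\|\omega\|_r|\le CW\|\nabla u\|_r$. Since $L\le C\ell^{1/2}$, Gronwall's inequality first yields
\[
\|\omega\|_2\le C\ell^Ce^{C\ell^{1/2}}N^{1/2}=N^{1/2+o(1)}.
\]
It then yields $\|\omega\|_6\le N^{3/2+o(1)}$. The bound on $\rho'$ follows as well.
\end{proof}

\subsection{Pressure estimates}
\begin{Lemma}\label{Lpre}
We have $\|q\|_2\lec N$, $\|\nabla q\|_2\lec N^2$, and $\|\nabla\theta\|_2\lec N^{3/2}$. In particular,
\begin{equation}\label{qK}
\|q_K\|_2\lec\max\{N,K\}\,a_K .
\end{equation}
\end{Lemma}

\begin{proof}
We have $|\FF|\le Cm_0m_1$. The trace theorem, Lemma~\ref{Lhel}, and \eqref{m} give
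\[
\|\bar\pi\|_2\lec\|\nabla\pi\|_{3/2}\lec\|m_0\|_6\|m_1\|_2\lec N .
\]
Since $(I+\NN)q=\NN\Delta^2w+\bar\pi$ and $\NN\ge0$, the estimate \eqref{rel} yields $\|q\|_2\lec\|w\|_{H^3}+N\lec N$. Writing $f=q-\Delta^2w$ and using \eqref{neu}, we get $\|\nabla\theta\|_2\lec N^{3/2}$.

For $\nabla q$, we apply \eqref{rellich} to $p$. We have
\[
\|\nabla p\|_3\lec\|f\|_2+\|m_0\|_6\|m_1\|_6\lec N^2,\qquad\|\Delta p\|_{3/2}\le C\|\nabla u\|_2\|\nabla u\|_6\lec N^2 .
\]
Differentiating $z=h$ twice along particle paths gives
\[
\partial_np=-f-2V\cdot\nabla w_t-\nabla^2w(V,V).
\]
Here $\|V\|_6^6\le C\|u\|_6^5\|u\|_{W^{1,6}}\lec N^4$, $\|\nabla w_t\|_3\le CN^{4/3}$, and $\|\nabla^2w\|_6\le CN^{2/3}$. Hence $\|\partial_np\|_2\lec N^2$, and \eqref{rellich} gives $\|\nabla q\|_2\lec N^2$.
\end{proof}

\subsection{Dispersive estimates}
Let $\JJ=[t_1-1/\ell,t_1]$, and divide it into $\lceil N/\ell\rceil$ equal intervals $I$. We denote the average over these intervals by $\langle\cdot\rangle$ and set $M_I=\sup_IM$. In estimates over subintervals of $I$, the symbol $\lec$ refers to $M_I$. We use the short-time Strichartz estimate of~\cite{BGT}, which reads
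\begin{equation}\label{str}
\|e^{\pm it\Delta}g_K\|_{L^3(J;L^6)}+\|e^{\pm it\Delta}g_K\|_{L^4(J;L^4)}\le C\|g_K\|_2,\qquad|J|\le1/K .
\end{equation}
By Duhamel's formula and \eqref{qK}, applied on subintervals of length at most $1/\max\{N,K\}$,
\begin{equation}\label{strI}
\int_I\|U_K\|_6^3\lec(1+K/N)a_K^3,\qquad\int_I\|U_K\|_4^4\lec(1+K/N)a_K^4 .
\end{equation}
Define
\[
S=N^{1/3}+\sum_K\bigl((N/K)^{1/6}+(K/N)^{3/2}\bigr)\|U_K\|_6+N^{1/6}\|v\|_6+N^{-5/6}\|\omega\|_6 .
\]

\begin{Lemma}\label{Ldis}
For every $k\ge3$, there is a constant $C_k$ such that
\begin{equation}\label{mom}
\langle M_I^k\rangle\le C_k(\log\ell)^k,\qquad\int_\JJ M^kS^3\,dt\le C_kN\ell^{-1}(\log\ell)^{C_k}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\rho\le CN^{-1/2}W$, Lemma~\ref{Lvor} gives
\[
\sum_I\sup_I\rho\le\int_\JJ(2N\rho+|\rho'|)\le N^{1/2+o(1)}.
\]
Together with $\rho\le N^{o(1)}$, this shows that $\langle\sup_I\rho^k\rangle\le N^{-1/2+o(1)}$. Hence $\langle M_I^k\rangle\le C_k\ell^{k/2}$ by \eqref{basic}.

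We next improve \eqref{strI} at low frequencies by showing that
\begin{equation}\label{lowK}
\int_\JJ\|U_K\|_6^3\le CK\int_\JJ M^C+CK^{1/2}\ell^C .
\end{equation}
Let $\psi=\bar\phi$ and $P=p+\phi_t+\frac12|\nabla\phi|^2$. Then
\[
(\partial_t-i\Delta)(U+\psi)=G:=-i\Delta\psi+w_t\overline{\phi_z}-\tfrac12|\overline{\nabla\phi}|^2+\bar P .
\]
By \eqref{rel}, we have $\|\psi\|_{H^1}\lec1$, and the two quadratic terms are $\lec1$ in $L^1$. Thus the first three terms contribute $\lec K$ to $\|G_K\|_2$. For the last one, \eqref{euler} gives
\[
\nabla P=-(D_tv-v\cdot\nabla u)-v\cdot\nabla(u+\nabla\phi).
\]
We note the general fact that
\begin{equation}\label{lie}
\QQ Y=0\text{ for all }t\quad\Longrightarrow\quad\QQ(D_tY-Y\cdot\nabla u)=0,
\end{equation}
which follows by differentiating $\int_\Omega Y\cdot\nabla\varphi=0$ with $D_t\varphi=0$. Therefore, for $g$ with frequencies of size $K$,
\[
\int\bar Pg=\int_\Omega v_i(u+\nabla\phi)_j\,\partial_{ij}\phi_g .
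\]
Applying \eqref{dc2} to $\nabla\phi_g-(\mathcal Eg)e_3$ gives $\|\nabla^2\phi_g\|_2\lec K^{1/2}\|g\|_2$. Also, $\|v\|_6\lec W^{4/9}$ and $\|u+\nabla\phi\|_3\lec1+\|v\|_3\lec W^{2/9}$. Hence $\|G_K\|_2\lec K+K^{1/2}W^{2/3}$.

By H\"older's inequality, $\int_\JJ\|G_K\|_2$ is bounded by the right side of \eqref{lowK}. We can thus split $\JJ$ into a comparable number of intervals $J$ with $|J|\le1/K$ and $\int_J\|G_K\|_2\le1$. Integration along vertical segments and the Poincar\'e inequality in $\{0<z<h_0\}$ give $\|\psi\|_2\le C\|\nabla\phi\|_2\le C$. So \eqref{str} shows that $\int_J\|(U+\psi)_K\|_6^3\le C$ for each $J$. Since $\|\psi_K\|_6\lec1$, we obtain \eqref{lowK}.

Now let $b_{K,I}=\sup_I\|b_K\|_\infty$, which is at most $Ca_K$. Using Bernstein's inequality and $\partial_tb=\nabla w_t$, we get
\[
b_{K,I}^3\le CK\sup_I\|b_K\|_6^3\le C(NK^{-2}+1)\int_I\|U_K\|_6^3 .
\]
By \eqref{lowK}, it follows that $\langle b_{K,I}^k\rangle\le C_k\min\{1,\ell^C(K^{-1}+K/N)\}$ for $K\le N$. The $k$-th roots of these bounds sum to $O(\log\ell)$, while $\sum_{K>N}b_{K,I}\le C$. This proves the first estimate in \eqref{mom}.

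For the second, let $x_{K,I}=\int_I\|U_K\|_6^3$. If $K\le N$, then \eqref{strI}, \eqref{lowK}, and the first estimate give
\[
\langle M_I^kx_{K,I}\rangle\le\langle x_{K,I}\rangle^{3/4}\langle M_I^{4k}x_{K,I}\rangle^{1/4}\le C(\log\ell)^C\Bigl(\frac{K+K^{1/2}\ell^C}N\Bigr)^{3/4}.
\]
If $K>N$, then \eqref{strI} gives the bound $C(\log\ell)^C(N/K)^5$. The cube roots of these bounds are summable against the weights in $S$, so Minkowski's inequality takes care of the sum over $K$. Finally,
\[
\|v\|_6^3\lec W\|v\|_6^{3/4}\le N^{3/8+o(1)}W,\qquad\|\omega\|_6^3\le N^{3+o(1)}W .
\]
The last two terms of $S$ therefore contribute at most $N^{7/8+o(1)}$.
\end{proof}

We record the consequences of \eqref{ext}, \eqref{neu}, and \eqref{m1} that we need:
\begin{equation}\label{S}
\|\nabla^2w\|_6\le CS,\quad\|m_0\|_6\lec N^{-1/6}S,\quad\|m_1\|_6\lec N^{5/6}S,\quad\|\nabla\theta\|_3+\|\nabla^2\beta\|_3\lec N^{5/3}S^{1/2}.
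\end{equation}
In the last estimate, the left side is $\lec\|q\|_2+\sum_K(K+N)K^{2/3}\|U_K\|_3$, and we use $\|U_K\|_3\le Ca_K^{1/2}\|U_K\|_6^{1/2}$.

\subsection{The energy estimate}
Set
\[
\mathcal H=\frac12\Bigl(\|f\|_2^2+\|\Delta w_t\|_2^2+\int f\NN f\Bigr),\qquad\CC=\int_\Omega\bigl(2\theta_z\nabla\theta\cdot\nabla\beta-\beta_z|\nabla\theta|^2\bigr).
\]

\begin{Lemma}\label{Len}
We have $|\mathcal H'+\frac32\CC|\lec N^3S^3$.
\end{Lemma}

\begin{proof}
Differentiate the plate equation in time and test it with $f$. By \eqref{pres} and \eqref{Nt},
\[
\mathcal H'=\int f\,\partial_t\bar\pi-\tfrac12\CC .
\]
Let $Y=\PP\FF=\FF-\nabla\pi$. We write $\equiv$ for equality up to a constant multiple of
\[
\mathcal R=\int_\Omega|\nabla\theta|\bigl(m_0m_1^2+m_1|\nabla\pi|+m_1|Y|+m_0^2|\nabla^2\beta|\bigr).
\]
By Lemma~\ref{Lhel}, Lemma~\ref{Lpre}, and \eqref{S},
\[
\mathcal R\le C\|\nabla\theta\|_2\|m_0\|_6\|m_1\|_6^2+\|\nabla\theta\|_3\|\nabla^2\beta\|_3\|m_0\|_6^2\lec N^3S^3 .
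\]
It remains to show that $\int f\partial_t\bar\pi\equiv-\CC$.

The function $\partial_t\bar\pi$ is the trace of $D_t\pi-\tilde u\cdot\nabla\pi$. Green's formula and \eqref{lie} give
\begin{equation}\label{e1}
\int f\partial_t\bar\pi=\int_\Omega\nabla\theta\cdot\nabla(D_t\pi-\tilde u\cdot\nabla\pi)\equiv\int_\Omega\nabla\theta\cdot\bigl(D_t\FF-\tilde u\cdot\nabla\nabla\pi\bigr).
\end{equation}
Write $\FF=-\tilde u\cdot\nabla u+\beta_zu-(u\cdot\nabla\beta)e_3$, and let $\gamma=D_t\beta$. Using $D_tu=-\nabla p$ and $[D_t,\partial_i]=-\partial_iu\cdot\nabla$, we get
\begin{equation}\label{e2}
D_t\FF=\FF_\gamma+\nabla p\cdot\nabla u+\tilde u\cdot\nabla\nabla p-\beta_z\nabla p+(\nabla p\cdot\nabla\beta)e_3+O(m_0m_1^2).
\end{equation}
The integral $\int_\Omega\nabla\theta\cdot\FF_\gamma=\int\bar\gamma\,V\cdot\nabla\bar\theta$ depends only on $\bar\gamma=f+\overline{\tilde u\cdot\nabla\beta}$. Since $|\FF_{\tilde u\cdot\nabla\beta}|\le C(m_0m_1^2+m_0^2|\nabla^2\beta|)$, we have
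\begin{equation}\label{e3}
\begin{split}
\int_\Omega\nabla\theta\cdot\FF_\gamma&\equiv\int fV\cdot\nabla\bar\theta=\int_\Omega\nabla\theta\cdot\nabla(\tilde u\cdot\nabla\theta)\\
&=\int_\Omega\nabla\theta\cdot\bigl(\tilde u\cdot\nabla\nabla\theta+\nabla\theta\cdot\nabla u\bigr)-\int_\Omega\theta_z\nabla\theta\cdot\nabla\beta .
\end{split}
\end{equation}
Insert \eqref{e2} and \eqref{e3} in \eqref{e1}, and put $p=\pi-\theta$. The terms with $\nabla\nabla\pi$, those with $\nabla\nabla\theta$, and those with $\nabla\theta\cdot\nabla u$ cancel in pairs. The other terms with $\nabla\pi$ are bounded by $C\mathcal R$. What remains is $\int_\Omega(\beta_z|\nabla\theta|^2-2\theta_z\nabla\theta\cdot\nabla\beta)=-\CC$.
\end{proof}

\subsection{The cubic term}
We first express $\CC$ through $U^\pm$. A \emph{model form} with frequencies $K_1\le K_2\le K_3$ is an integral
\begin{equation}\label{model}
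\int_{\TT^2}c(b)\,g_1g_2g_3\,dx .
\end{equation}
Here $g_j$ is a fixed translate of $U^{\sigma_j}_{K_j}$ with $\sigma_j=\pm$, and $c$ is a fixed function on $\RR^2$ whose derivatives of order at most two are bounded by $C(1+|b|)^C$.

\begin{Lemma}\label{Lpar}
Up to an error $\lec N^3S^3$, the term $\CC$ is a sum over $K_1\le K_2\le K_3$ of $K_1K_2^2K_3$ times an integral of model forms. The measures of integration are independent of time and have mass at most~$C$.
\end{Lemma}

\begin{proof}
In the coordinates $(x,y)$, the gradient is $(\nabla_x+b\partial_y,-\partial_y)$. Let
\[
\lambda=\bigl(|\xi|^2+(b\cdot\xi^\perp)^2\bigr)^{1/2},\qquad\mu=\frac{\lambda+ib\cdot\xi}{1+|b|^2},\qquad\alpha=\frac{ib\cdot\xi^\perp}{\lambda|\xi|^2}.
\]
For constant $b$, the function $e^{ix\cdot\xi-y\mu}$ is harmonic. Moreover,
\begin{equation}\label{alg}
\mu-b\cdot(i\xi-b\mu)=\lambda,\qquad\frac{i\xi}{|\xi|^2}+i\xi^\perp\alpha=\frac{i\xi-b\mu}{\lambda\mu}.
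\end{equation}
Set $\Op(a)g=\sum_\xi a(b(x),y,\xi)\hat g(\xi)e^{ix\cdot\xi}$. We have $\operatorname{Re}\mu\ge|\xi|/(1+|b|^2)$. So, if $a$ is $e^{-y\mu}$ or $e^{-y|\xi|}$ times one of our symbols that is homogeneous of degree $m$ in $\xi$, then
\begin{equation}\label{ker}
\begin{gathered}
\Op(a)g_K=\int_{\RR^2}k(b(x),y,x')g_K(x-x')\,dx',\\
|\partial_b^jk|\le\frac{C(1+|b|)^CK^{m+2}}{(1+K|x'|)^3(1+Ky)^2},\qquad j\le2 .
\end{gathered}
\end{equation}

For $g=\Delta^2w_K$, define
\begin{align*}
\varphi&=\chi\Op(\lambda^{-1}e^{-y\mu})g,\qquad X_K=\chi\Op\bigl(\lambda^{-1}(i\xi-b\mu,\mu)e^{-y\mu}\bigr)g,\\
\Xi&=\chi\Op(i\xi|\xi|^{-2}e^{-y\mu})g+\chi\nabla_x^\perp\Op(\alpha e^{-y\mu})g,\qquad X=(-\partial_y\Xi,\,-\div_x\Xi-b\cdot\partial_y\Xi).
\end{align*}
The field $X$ is divergence-free with flux $-\div_x\Xi|_{y=0}=g$. Hence $\nabla\phi_g-\nabla\varphi=\QQ(X-\nabla\varphi)$. By \eqref{alg}, both $X$ and $\nabla\varphi$ equal $X_K$, except for terms in which a derivative falls on $b$ or on $\chi$. These terms have $m\le-1$ and contain at most one factor $\nabla b$. Lemma~\ref{Lhel} and \eqref{ker} now give
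\[
\|\nabla\phi_g-X_K\|_3\lec K^{-4/3}(1+\|\nabla b\|_6)\|g\|_6\lec K^{2/3}S\|U_K\|_6 .
\]
Since $f=q-\Delta^2w$ and $\|\nabla\phi_q\|_3\lec N\le N^{2/3}S^2$, we obtain
\[
\Bigl\|\nabla\theta+\sum_KX_K\Bigr\|_3\lec N^{2/3}S^2 .
\]
Also $\sum_K\|X_K\|_2\lec N^{3/2}$. Thus, replacing $\nabla\theta$ by $-\sum X_K$ in $\CC$ produces an error
\[
\lec\|\nabla\beta\|_6\,N^{3/2}N^{2/3}S^2\lec N^3S^3 .
\]
Now decompose $\beta$ dyadically and apply \eqref{ker} to the three factors, viewed as operators acting on $U^\pm$. Their orders are $1$, $2$, and $2$, and the integral in $y$ gains the inverse of the largest frequency. The resulting weight is at most $CK_1K_2^2K_3$.
\end{proof}

Fix a small dyadic number $\epsilon$, and let $K_*=\epsilon K_1$. We abbreviate $c(b)$ to $c$. The next lemma is the central estimate.

\begin{Lemma}\label{Ltri}
Let $K_*\ge1$ and $\tau=1/\max\{N,K_3\}$. Then $\int c_{\le K_*}g_1g_2g_3\,dx$ vanishes unless $K_2\sim K_3$, and
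\begin{equation}\label{tri}
\Bigl|\int_\JJ\int_{\TT^2}c_{\le K_*}g_1g_2g_3\Bigr|\le C\,\frac{a_{K_1}a_{K_3}^2}{(K_1K_3)^{1/2}}\Bigl(\ell^C\log K_1+\frac{\ell^{-1/2}(\log\ell)^C}{\tau\,(K_1\tau)^{1/4}}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
The first assertion follows from the Fourier supports, so let $K_2\sim K_3$. Divide each $I$ into equal intervals $J$ with $\tau/2\le|J|\le\tau$. For a solution of $\partial_tg=i\sigma\Delta g+G$, put
\[
\|g\|_J^2=\tau^{-1}\int_J\|g\|_2^2+\tau\int_J\|G\|_2^2 .
\]
This norm controls $\sup_J\|g\|_2+\int_J\|G\|_2$, and it is square summable over disjoint sets of frequencies. By \eqref{qK}, we have $\|g_j\|_J\lec a_{K_j}$. We denote the $L^r(J\times\TT^2)$ norm by $\|\cdot\|_{r,J}$.

\smallskip
\emph{Step 1: Bilinear estimates.}
Let $g$ and $g'$ have signs $\sigma$ and $\sigma'$, and spectra in squares $A$ and $A'$ with sides parallel to the axes. Suppose that the smaller side is $K\ge1$ and that $\operatorname{dist}(\sigma A,\sigma'A')\ge D$, where $1\le D\le CK_3$. Then
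\begin{equation}\label{bil}
\|gg'\|_{2,J}\le C(K/D)^{1/2}\|g\|_J\|g'\|_J .
\end{equation}
By Duhamel's formula, it suffices to prove this for free waves on an interval of length $C/D$. Plancherel's theorem and the Cauchy-Schwarz inequality then bound the square of the constant by $C/D$ times the largest number of lattice points $\xi\in A\cap(\eta-A')$ for which $\sigma|\xi|^2+\sigma'|\eta-\xi|^2$ lies in a given interval of length $D$. One partial derivative of this function has constant sign and modulus at least $D$. So the number of points is $O(K)$, which proves \eqref{bil}. Without separation, for functions at dyadic frequencies $O(K_3)$, the bound \eqref{str} gives the same estimate with constant $C$.

Let $\mathfrak a_{K'}=\|U_{K'}\|_J$ for $K'\le N$, and $\mathfrak a_{K'}=a_{K'}$ for $K'>N$. By Lemma~\ref{Lpre}, we have $\sum\mathfrak a_{K'}^2\lec1$, and therefore $\sum\mathfrak a_{K'}\lec\ell^{1/2}$. Let $g$ be a piece of $g_3$ with spectrum in a square of side at most $K_*$. For every $K'$ and every translate of $U^\pm_{K'}$,
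\[
\|U^\pm_{K'}g\|_{2,J}\lec(K'/K_3)^{1/2}\mathfrak a_{K'}\|g\|_J .
\]
This is \eqref{bil} when $K'\le\epsilon K_3$. Otherwise, it follows from the $L^4$ estimates, with $J$ split into $O(1+K'\tau)$ pieces.

For $K\ge2$, the function $|c_K(x)|$ is $\lec$ an average of $|b(x-x')-b(x)|$ against a rapidly decaying kernel of scale $1/K$. The part of this difference at frequency $K'$ is $\min\{|x'|,1/K'\}$ times a bounded average of translates of $U^\pm_{K'}$. Hence
\begin{equation}\label{cK}
\|c_Kg\|_{2,J}\lec(KK_3)^{-1/2}\,\tilde{\mathfrak a}_K\|g\|_J,\qquad\tilde{\mathfrak a}_K=\sum_{K'}\min\Bigl\{\frac K{K'},\frac{K'}K\Bigr\}^{1/2}\mathfrak a_{K'},
\end{equation}
and $\sum\tilde{\mathfrak a}_K\lec\ell^{1/2}$. Next, write
\[
\partial_tc=\div(w_t\nabla_bc)-w_t\,\nabla_b^2c:\nabla^2w .
\]
We bound the last term in $L^{4/3}_x$ and use Bernstein's inequality. Since $\|w_t\|_{4,J}\lec\ell^{1/2}$ by \eqref{str} and \eqref{strI}, this gives
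\begin{equation}\label{ct}
\|\partial_tc_{\le K}\|_{4,J}\lec K\|w_t\|_{4,J}\lec K\ell^{1/2}.
\end{equation}

\smallskip
\emph{Step 2: The resonant decomposition.}
Let $\Phi=\sum_j\sigma_j|\xi_j|^2$. For dyadic $K\le K_*$, consider triples $(A_1,A_2,A_3)$ of dyadic squares of side $K$ such that $A_j$ meets $\{K_j/2\le|\xi|\le2K_j\}$ and the centers satisfy $|\xi_1+\xi_2+\xi_3|\le5K$. Only these triples interact with a coefficient whose spectrum lies in $\{|\xi|\le2K\}$.

Let $\mathcal R_K$ consist of the triples with $|\Phi|\le C_0K_3K$ at the centers. For a large absolute constant $C_0$, the parent of a triple in $\mathcal R_K$ belongs to $\mathcal R_{2K}$. Let $\mathcal W_K$ consist of the triples outside $\mathcal R_K$ whose parent is in $\mathcal R_{2K}$. When $K=K_*$, we drop the condition on the parent. Write $g_{j,A}$ for the sharp Fourier restriction of $g_j$ to $A$, and
\[
\mathcal T(c,\mathcal S)=\sum_{\mathcal S}\int c\,g_{1,A_1}g_{2,A_2}g_{3,A_3}\,dx .
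\]
Telescoping in $K$ gives
\begin{equation}\label{dec}
\int c_{\le K_*}g_1g_2g_3\,dx=\mathcal T(c_{\le1},\mathcal R_1)+\sum_{2\le K\le K_*}\mathcal T(c_K,\mathcal R_K)+\sum_{K\le K_*}\mathcal T(c_{\le K},\mathcal W_K).
\end{equation}

We need two facts about $\mathcal S=\mathcal R_K\cup\mathcal W_K$. The first is that, for nonnegative sequences,
\begin{equation}\label{count}
\sum_{\mathcal S}x_{A_1}y_{A_2}z_{A_3}\le C(K_3/K_1)^{1/2}\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}.
\end{equation}
If $K\sim K_1$, there are $O(1)$ choices of $A_1$, and \eqref{count} is clear. Otherwise $|\Phi|\le CK_3K$, and the signs are not all equal. Let $k$ be the index with the odd sign, and let $i<j$ be the other two. Then $|\xi_i\cdot\xi_j|\le CK_3K$. The case $k=1$ forces $K_1\sim K_3$, so in every case $|\xi_i|\sim K_1$ and $|\xi_j|\sim K_3$.

Divide the plane into sectors of aperture $K/K_1$. If $\xi_i$ lies in the sector with direction $e$, then $\xi_j$ lies in one of $O(1)$ sectors near $\pm e^\perp$. Moreover, $|\xi_i\cdot e^\perp|\le CK$ and $|\xi_j\cdot e|\le CKK_3/K_1$. For given $e$ and $A_k$, there are thus $O(K_3/K_1)$ pairs $(A_i,A_j)$. We obtain \eqref{count} by the Cauchy-Schwarz inequality, first for each $e$ and then in $e$.

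The second fact is that, for triples in $\mathcal S$ and $i\neq j$,
\begin{equation}\label{pair}
\|g_{i,A_i}g_{j,A_j}\|_{2,J}\le C(K/D)^{1/2}\|g_{i,A_i}\|_J\|g_{j,A_j}\|_J,
\end{equation}
where $D=K_3$ if $\{i,j\}=\{1,2\}$ and $D=K_1$ otherwise. By Step~1, it suffices to check that $K+|\sigma_i\xi_i-\sigma_j\xi_j|\ge D/C$. If $\sigma_i\ne\sigma_j$, this holds because $|\xi_i+\xi_j|\ge|\xi_k|-5K$, where $k$ is the third index. If $\sigma_i=\sigma_j$ and $|\xi_i-\xi_j|\ll K_3$, then $\xi_k$ is close to $-2\xi_i$. In that case $K_1\sim K_3$ and $|\Phi|\sim K_3^2$, which forces $K\sim K_3$.

\smallskip
\emph{Step 3: The contribution of one triple.}
We normalize $\|g_{j,A_j}\|_J=1$ for $j=1,2,3$. At a fixed time, Bernstein's inequality gives
\begin{equation}\label{fix}
\Bigl|\int c_{\le K}\,g_{1,A_1}g_{2,A_2}g_{3,A_3}\,dx\Bigr|\lec K\prod_j\|g_{j,A_j}\|_2 .
\end{equation}
A triple in the first term of \eqref{dec} therefore contributes $\lec\tau\le K_3^{-1}$ to the integral over $J$. By \eqref{cK} and \eqref{pair}, a triple in $\mathcal T(c_K,\mathcal R_K)$ contributes $\lec K_3^{-1}\tilde{\mathfrak a}_K$.

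For a triple in $\mathcal W_K$, we integrate by parts in time. Let $\Phi_0$ be the value of $\Phi$ at the centers, so that $|\Phi_0|>C_0K_3K$. For large $C_0$, the function $|\xi|^2$ differs on $A_j$ from its value at the center by at most $|\Phi_0|/6$. By a geometric series, $1/\Phi$ is then a sum of products of three multipliers bounded by $1$, with coefficients of total size at most $2/|\Phi_0|$. Hence the form $\tilde{\mathcal T}$ obtained by inserting the multiplier $1/\Phi$ obeys the same estimates as $\mathcal T$, with a gain of $(K_3K)^{-1}$.

We have $\frac d{dt}\tilde{\mathcal T}=-i\mathcal T+{}$four error terms. In the first, $c_{\le K}$ is replaced by $\partial_tc_{\le K}$. By \eqref{ct}, \eqref{str}, and \eqref{pair}, its integral over $J$ is
\[
\lec(K_3K)^{-1}K\ell^{1/2}(K/K_3)^{1/2}=K_3^{-1}\ell^{1/2}(K/K_3)^{1/2}.
\]
In the other three, one factor $g_{j,A_j}$ is replaced by its forcing $G$. Since $\|G\|_{2,J}\le\tau^{-1/2}$, the estimate \eqref{pair} bounds such a term by $\lec(K_3K)^{-1}\tau^{-1/2}(K/K_1)^{1/2}$. By \eqref{fix}, it is also $\lec K_3^{-1}$. The geometric mean of these bounds is $K_3^{-1}(KK_1\tau)^{-1/4}$.

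\smallskip
\emph{Step 4: Summation.}
Sum over triples using \eqref{count}, and then over $K$. As $K_1\tau\le1$, the terms estimated in Step~3 contribute
\[
\lec(K_1K_3)^{-1/2}\,\ell^{1/2}(K_1\tau)^{-1/4}\,a_{K_1}a_{K_3}^2
\]
on each $J$. There are $O(1/(\ell\tau))$ intervals $J$, and the powers of $M_I$ are averaged by \eqref{mom}. This gives the second term in \eqref{tri}. The derivatives $\frac d{dt}\tilde{\mathcal T}$ are integrated over all of $\JJ$, so they leave only two endpoint values. By \eqref{fix} and \eqref{count} at those two times, and by \eqref{basic}, these are at most $C\ell^C(K_1K_3)^{-1/2}a_{K_1}a_{K_3}^2$ for each $K$. Summing over $K\le K_*$ gives the first term.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{P1}}
\begin{proof}[Proof of Proposition~\ref{P1}]
We sum the model forms in Lemma~\ref{Lpar}. If $K_1<1/\epsilon$, then \eqref{model} is $\lec a_{K_2}a_{K_3}$, and these forms contribute $\lec N^3$ to $\CC$. For the others, split $c=c_{\le K_*}+c_{>K_*}$. We have $\|c_{>K_*}\|_6\lec K_1^{-1}S$ and $\sum_{K_3\ge K_2}K_3a_{K_3}\le CN^2/K_2$. Hence the parts with $c_{>K_*}$ contribute
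\[
\lec S\sum_{K_1\le K_2\le K_3}\|U_{K_1}\|_6\,K_2^2\|U_{K_2}\|_6\,K_3a_{K_3}\lec N^3S^3 .
\]
For the parts with $c_{\le K_*}$, multiply \eqref{tri} by $K_1K_3^3$ and sum, using
\[
\sum_{K_1}K_1^{1/4}a_{K_1}\le CN^{1/4},\qquad\sum_{K_3}K_3^{5/2}\max\{N,K_3\}^{5/4}a_{K_3}^2\le CN^{15/4}.
\]
The total is at most $CN^3\ell^C+CN^4\ell^{-1/2}(\log\ell)^C$. With Lemma~\ref{Len} and \eqref{mom}, we arrive at
\[
|\mathcal H(t_1)-\mathcal H(t_1-1/\ell)|\le CN^4\ell^{-1/2}(\log\ell)^C=o(N^4).
\]
By Lemmas~\ref{Lvor} and~\ref{Lpre}, we have $\|f+\Delta^2w\|_2\le N^{1+o(1)}$ and $\int f\NN f=\|\nabla\theta\|_2^2\le N^{3+o(1)}$. Hence $2\mathcal H-o(N^4)\le Q\le4\mathcal H+o(N^4)$ on $[0,t_1]$. It follows that
\[
Q(t_1-1/\ell)\ge2\mathcal H(t_1)-o(N^4)\ge\tfrac12N^4-o(N^4)\ge(N/2)^4
\]
for large $N$.
\end{proof}

\section{Proof of Theorem~\ref{T2}: Local existence and continuation}\label{s4}
Fix an integer $k\ge10$. Let $s=k-1/2$, and let $\Lambda=(I-\Delta)^{1/2}$ act in $x$. As in~\cite{KT}, we measure $(u,w,w_t)$ in $H^k\times H^{s+2}\times H^s$. The estimates below are tame elliptic estimates of the usual kind; see~\cite{La} for the analogous ones for the Dirichlet-to-Neumann operator.

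\begin{Lemma}\label{Ltame}
Let $u$ be divergence-free with flux $w_t$. Suppose that $h\ge h_0$ and $\|w\|_{H^4}+\|w_t\|_{H^2}+\|u\|_{W^{1,6}}\le R$. With $\mathcal W=1+\|w\|_{H^{s+2}}$ and $C=C(k,d,h_0,R)$, we have
\begin{gather}
\|u\|_{H^k}+\|\bar\pi\|_{H^s}\le C(\|\omega\|_{H^{k-1}}+\|w_t\|_{H^s}+\mathcal W),\label{t1}\\
\|\NN g\|_{H^{s-1}}+\|[\Lambda^s,\NN]g\|_2\le C(\|g\|_{H^{s-2}}+\mathcal W\|g\|_2),\qquad\|\NN_tg\|_2\le C\|g\|_2,\label{t2}\\
\|\nabla u\|_\infty\le CW\log(e+\|u\|_{H^3}).\label{t3}
\end{gather}
\end{Lemma}

\begin{proof}
Flatten the domain by $z=\zeta h(x)$. The Laplacian becomes, up to the Jacobian, $\div(\mathcal A\nabla)$. The matrix $\mathcal A$ is uniformly elliptic, smooth in $\zeta$, bounded in $W^{1,\infty}$, and of size $C\mathcal W$ in $H^{s+1}_x$. The paraproduct decomposition in $x$ gives
\begin{equation}\label{com}
\|\Lambda^{-\mu}[\Lambda^m,\mathcal A]X\|_2\le C\|\Lambda^{m-\mu-1}X\|_2+C\mathcal W\|X\|_2,\qquad\mu\in\{0,\tfrac12\},\quad1\le m-\mu\le k-1 .
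\end{equation}

To bound $u$, apply the $H^1$ div-curl estimate to its horizontal derivatives of order $k-1$, and recover the vertical derivatives from the divergence and the curl. By Moser's inequality, the commutators are at most $C\|u\|_{H^{k-1}}+C\mathcal W\|u\|_\infty$. The first term is absorbed by interpolation. Moser's inequality also gives $\|\FF\|_{H^{k-1}}\le C(\|u\|_{H^k}+\|w_t\|_{H^s}+\mathcal W)$. Testing the weak equation for $\pi$ with $\Lambda^{2k-2}\pi$ and using \eqref{com} bounds $\Lambda^{k-1}\nabla\pi$ in $L^2$, and hence $\bar\pi$ in $H^s$. This proves \eqref{t1}.

The same test function argument gives
\[
\|\Lambda^{s-3/2}\nabla\phi_g\|_2\le C(\|g\|_{H^{s-2}}+\mathcal W\|g\|_2),\qquad\|\Lambda^{1/2}\nabla\phi_{\tilde g}\|_2\le C\|\tilde g\|_2 .
\]
The first estimate in \eqref{t2} follows from these, from \eqref{com} with $\mu=1/2$, and from the identity
\[
\int\tilde g\,[\Lambda^s,\NN]g=-\int[\Lambda^s,\mathcal A]\nabla\phi_g\cdot\nabla\phi_{\tilde g} .
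\]
The second follows from \eqref{Nt} and \eqref{rel}.

For \eqref{t3}, let $\hat u$ be the extension constructed in the proof of Lemma~\ref{Lell}(iii). Its curl is bounded by $CW$, so its norm in the Zygmund class $C^1_*$ is at most $CW$. The difference $u-\hat u$ is the gradient of a harmonic function. Since $H^2(\TT^2)\subset C^1_*$, its Neumann data have size $CW$ in $C^1_*$. The boundary is bounded in $C^{2,1/2}$. Interpolating between the Schauder estimates for data in $C^{1/2}$ and in $C^{3/2}$, we get $\|u\|_{C^1_*}\le CW$. The logarithmic interpolation inequality then gives \eqref{t3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We begin with the a~priori estimate. For a solution of $(I+\NN)w_{tt}+\Delta^2w=F$, set
\[
e_s=\|\Lambda^sw_t\|_2^2+\int\Lambda^sw_t\,\NN\Lambda^sw_t+\|\Delta\Lambda^sw\|_2^2 .
\]
Then
\begin{equation}\label{es}
\tfrac12e_s'=\int\bigl(\Lambda^sF-[\Lambda^s,\NN]w_{tt}+\tfrac12\NN_t\Lambda^sw_t\bigr)\Lambda^sw_t .
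\end{equation}
The equation, \eqref{t2}, and interpolation give
\[
\|w_{tt}\|_{H^{s-2}}\le C\bigl(\|w\|_{H^{s+2}}+\|F\|_{H^{s-2}}+\mathcal W\|w_{tt}\|_2\bigr).
\]
Suppose that \eqref{low} is bounded and $h\ge h_0$. Take $F=\bar\pi$, and let $E_k=e+e_s+\|\omega\|_{H^{k-1}(\Omega(t))}^2$. The vorticity equation gives
\[
\frac d{dt}\|\omega\|_{H^{k-1}}^2\le C(1+\|\nabla u\|_\infty)\|u\|_{H^k}^2,
\]
without boundary terms, since $\Omega(t)$ moves with $u$. Combining this with \eqref{es} and Lemma~\ref{Ltame}, we obtain
\begin{equation}\label{gr}
E_k'\le CWE_k\log E_k .
\end{equation}
At the top order, these computations are justified by mollification.

To construct solutions, we introduce an unconstrained field $Z$, in the manner of the classical impulse formulation. Consider the system
\begin{equation}\label{it}
u=\PP Z+\nabla\phi_{w_t},\qquad D_tZ=-\PP(Z_j\nabla u_j),\qquad(I+\NN)w_{tt}+\Delta^2w=\bar\pi,
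\end{equation}
with $Z(0)=u_0$. For a solution of \eqref{it}, the field $u-Z$ is a gradient. Hence so is $D_t(u-Z)+(u-Z)_j\nabla u_j$, and therefore so is $D_tu$. Thus \eqref{euler} holds, and \eqref{pres} gives the plate equation. Conversely, given a solution of \eqref{euler}, \eqref{sys}, define $Z$ by the linear second equation in \eqref{it}. By Kelvin's theorem, $u-Z$ remains a gradient, so \eqref{it} holds.

The system \eqref{it} loses no derivatives. Indeed, $\curl(Z_j\nabla u_j)=\nabla Z_j\times\nabla u_j$. By the div-curl estimate, $(Z,u)\mapsto\PP(Z_j\nabla u_j)$ is therefore bounded from $H^m\times H^m$ to $H^m$ for $m=k-1,k$. We pull the system back by
\[
z=\zeta(d+w_0)+\zeta e^{(\zeta-1)|D|}(w-w_0),\qquad0<\zeta<1 .
\]
For short times this is a diffeomorphism, whose time derivative lies in $H^k$.

Take $(Z,w,w_t)$ in a large ball of $L^\infty_t(H^k\times H^{s+2}\times H^s)$, with the given initial values. Compute from it the domain, $u$, $\NN$, and the two right sides in \eqref{it}. Define the next iterate by solving the resulting linear equations. The transport equation has a velocity in $H^k$ that is tangent to the boundary of the reference domain. The plate equation is solved by Fourier truncation, using $\NN\ge0$, \eqref{t2}, and \eqref{es}. The transport estimate and \eqref{es} show that the ball is preserved for a time that depends only on the norm of the data and on $\min(d+w_0)$.

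For the difference of two iterates, we use the same estimates with $(k-1,s-1)$ in place of $(k,s)$. The pulled-back elliptic operators are locally Lipschitz in $w$, so $u$ and the right sides are Lipschitz in this lower norm. The additional source terms are the difference of the transport velocities applied to $\nabla Z\in H^{k-1}$, and the difference of the operators $\NN$ applied to $w_{tt}\in H^{s-2}$. They are bounded in $H^{k-1}$ and $H^{s-1}$, respectively, by the same lower norm. The map is thus a contraction for a short time, which gives existence and uniqueness.

Let $T_k$ be the maximal time of existence for the index $k$. On compact subintervals of $[0,T_{10})$, the quantities \eqref{low}, $W$, and $1/\min h$ are bounded. Hence \eqref{gr} gives $T_k=T_{10}=:T^*$ for all $k$, and the solution is smooth. Finally, suppose that $T^*<\infty$, $\inf h>0$, and $\int_0^{T^*}W<\infty$. If \eqref{low} were bounded, then $E_{10}$ would be bounded by \eqref{gr}. The solution could then be continued beyond $T^*$, which is a contradiction.
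\end{proof}

\end{document}
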